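\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Closed-Form Theory of Sub-Poissonian Light From Laser Diodes
With Finite Thermalization Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The photo-current spectrum of a quietly pumped laser diode lies below the shot-noise level up to some cut-off frequency. Level-by-level Monte Carlo simulations by Chusseau and Arnaud showed that the cut-off drops when the carriers thermalize slowly. This paper gives the spectrum of their model in closed form at finite thermalization rates, to leading order in the ratio of the level spacing to $k_BT$. Spectral-hole burning, carrier heating and statistical gain fluctuations are included with no adjustable parameter. It is shown that the spectrum crosses the shot-noise level only once, and that the cut-off has an upper bound independent of the optical power. For a range of losses and band widths that includes the simulated ones, the cut-off is below that of the elementary theory at every thermalization rate. In deep bands two further effects appear. The low-frequency noise settles on a non-zero plateau although the pump is quiet. When the loss exceeds $0.473$ times the maximum gain, the cut-off falls linearly to zero at a critical current.
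\end{abstract}

\section{Introduction}

A laser emits sub-Poissonian light at those baseband frequencies where its photo-current is less noisy than a Poisson process of the same average rate. That a regular pump can achieve this was predicted in \cite{golubev,yamamoto} and observed with laser diodes in \cite{machida}. The width of the quiet frequency domain sets the shortest measurement time that benefits from the effect.

The elementary theory supposes that the carriers obey the Fermi-Dirac law at the lattice temperature. Chusseau and Arnaud \cite{ca} removed this assumption by simulating the occupancy of every level. From three values of the thermalization rate they found that the quiet domain shrinks as thermalization becomes slow compared with pumping. Their analytical formula, like that of the later review \cite[Section 8.4]{quiet}, applies to infinitely fast thermalization only.

Other analytical treatments introduce the gain compression as a given parameter \cite{arnaud93}, or include scattering and hole burning but consider the noise at zero frequency \cite{travagnin}. Multi-level Markov models have been studied further \cite{vallet}, while recent Markov-chain and quantum Langevin theories describe the carriers by a single population \cite{bundgaard,nello}. Carrier distributions that sustain a flux along the energy axis were studied for lasers in \cite{lvov}, at the level of average values. To our knowledge the noise spectrum of the level-resolved model has not been calculated.

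The present calculation rests on the remark that each band of the model is a weakly asymmetric exclusion process along the energy axis. Such processes obey a Burgers equation, which the Cole-Hopf transformation makes linear. Wolschin used this transformation for the equilibration of fermions \cite{wolschin}, and the fluctuations of the exclusion process alone are well understood \cite{demasi,goncalves}. What is new here is the solution of the problem in which two such bands are coupled to the optical field, and its consequences for the quiet domain.

Section \ref{processes} states the model and gives its steady state. Section \ref{noise} gives the spectrum. Its properties are listed and compared with the simulation in Section \ref{results}, and Section \ref{conclusion} concludes. The derivations are in the appendix.

\section{Laser Diode Processes and Steady State}
\label{processes}

The model is that of \cite{ca}. Each band has $B$ levels with spacing $\epsilon$, occupied by at most one electron. We set $h\equiv\epsilon/k_BT$ and $q\equiv\exp(-h)$. The valence band is described in terms of holes, with energies counted away from the gap, so that the two bands obey the same rules. Levels are numbered from the lasing level $k=0$, in the middle of the band. The reduced energy $x=kh$ runs from $-X$ to $X$, where $X\equiv Bh/2$.

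A carrier moves to the level just below at rate $p$, and to the level just above at rate $pq$, if that level is free. With occupancies $n_k=0$ or $1$, the net downward rate from $k+1$ to $k$ is
\begin{equation}\label{hop}
p\,[\,n_{k+1}-n_k+(1-q)\,n_k(1-n_{k+1})\,].
\end{equation}
The pump delivers electron-hole pairs at the top of the bands, periodically, at rate $J$. The cavity holds $m$ light quanta, which are detected at rate $\alpha m$, with $0<\alpha<1$. The time unit is such that the maximum gain is unity. If $n_e$ and $n_h$ are the occupancies of the two lasing levels, the net stimulated rate is $mK$, with
\begin{equation}\label{gain}
K=n_en_h-(1-n_e)(1-n_h)=n_e+n_h-1 .
\end{equation}
Auger transitions, spontaneous decay outside the mode and extra optical losses are absent, as in the runs reported in \cite{ca}.

We consider the limit $h\to0$ at fixed $\alpha$, $X$ and
\begin{equation}\label{scaling}
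J^\star\equiv Jh,\qquad D\equiv ph^2,\qquad j\equiv J^\star/D .
\end{equation}
Here $D$ is the rate at which a carrier diffuses over an energy $k_BT$, and $j$ compares pumping with thermalization. The elementary theory corresponds to $j\to0$. No smallness of $j$ is assumed below.

In this limit the numbers of carriers and of light quanta are of order $1/h$. Any level, including the lasing one, exchanges carriers with its neighbors about $p/m\sim1/h$ times between two optical transitions. Each small energy interval is therefore in local equilibrium, with an occupancy $n(x,t)$ of its own. Adding to each average rate the shot noise of the corresponding jumps, we obtain from (\ref{hop}) and (\ref{gain}), for each band,
\begin{gather}
I=\frac Dh\,[\,\partial_xn+n(1-n)\,]+\zeta,\qquad
\frac1h\,\partial_tn=\partial_xI-\mathcal R\,\delta(x),\label{band}\\
\mathcal R=mK+r,\qquad \frac{dm}{dt}=\mathcal R-\mathcal Q,\qquad
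\mathcal Q=\alpha m+r_Q .\label{field}
\end{gather}
The downward current $I$ equals $J$ at $x=X$ and $0$ at $x=-X$. The quantities $\mathcal R$ and $\mathcal Q$ are the net emission and detection rates. The sources $\zeta_e$, $\zeta_h$, $r$ and $r_Q$ are white and uncorrelated, since they come from distinct jumps. Their two-sided spectral densities are the total jump rates:
\begin{equation}\label{sources}
S_\zeta=\frac{2D}{h}\,n(1-n)\,\delta(x-x'),\qquad
S_r=\frac{1+\alpha^2}{2}\,m,\qquad S_{r_Q}=J .
\end{equation}
The first is the rate $2pn(1-n)$ per pair of levels, written in the variable $x$. The second uses the steady-state occupancy $(1+\alpha)/2$ found below.

Relative fluctuations are of order $h^{1/2}$, so that these equations may be linearized. The noise terms retained are of order $h^{-1/2}$. Spontaneous emission into the mode and products of fluctuations contribute at order unity and are dropped. This is the usual system-size expansion of laser theory. Convergence theorems exist for the exclusion process alone \cite{demasi,goncalves}, and we do not prove one for the coupled process. All that follows is deduced from the linearized equations without further approximation.

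In the steady state the average detection rate is $Q=J=\alpha m$, and $K=\alpha$. Both bands have the same profile, given by
\begin{equation}\label{steady}
n'+n(1-n)=\begin{cases}j,&x>0,\\0,&x<0,\end{cases}
\qquad n(0)=\frac{1+\alpha}{2}.
\end{equation}
Let
\begin{equation}\label{W}
W(z,x)\equiv\cosh(x\sqrt z)-\frac{\alpha}{2\sqrt z}\sinh(x\sqrt z).
\end{equation}
Substitution shows that the solution of (\ref{steady}) is
\begin{equation}\label{Z}
u\equiv2n-1=-\frac{2Z'}{Z},\qquad
Z(x)=\begin{cases}W(\frac14-j,x),&x>0,\\ W(\frac14,x),&x<0.\end{cases}
\end{equation}
Below the lasing level this is the Fermi-Dirac law. Above it the profile is flatter, which is carrier heating. The break of slope at $x=0$ is the spectral hole.

The profile above the lasing level becomes horizontal when $j$ reaches
\begin{equation}\label{jc}
j_c\equiv\frac{1-\alpha^2}{4},\qquad\text{that is, when}\qquad
J=J_c\equiv ph\,\frac{1-\alpha^2}{4}.
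\end{equation}
This is a boundary-induced transition of the kind known for driven lattice gases \cite{krug}. We write $g\equiv j_c-j$. The solution increases with $j$, and for $j>j_c$ we have $n'\ge j-j_c$. The top of the band therefore becomes full at some value $j_{\max}$, with
\begin{equation}\label{jmax}
j_c<j_{\max}\le j_c+\frac{1-\alpha}{2X}.
\end{equation}
Beyond that value the pump cannot deliver its carriers at the top of the band. We assume $0<j<j_{\max}$ throughout, so that $0<n<1$ and $Z>0$.

\section{Laser Noise From a Diffusion Process}
\label{noise}

Let $\Omega$ be the baseband angular frequency, and set
\begin{equation}
\omega\equiv\Omega/D,\qquad \sigma\equiv i\omega,\qquad
\Lambda(z)\equiv\sqrt z\coth(X\sqrt z).
\end{equation}
The levels above and below the lasing level store carriers in the manner of two lossy capacitors,
\begin{equation}\label{C}
C_+=\frac1{\Lambda(\frac14-j+\sigma)-\alpha/2},\qquad
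C_-=\frac1{\Lambda(\frac14+\sigma)+\alpha/2}.
\end{equation}
We set $C\equiv C_++C_-$, and call $Y_\pm\equiv\sigma C_\pm$ and $Y\equiv\sigma C$ the admittances. It is shown in the appendix that the gain fluctuation is
\begin{equation}\label{dK}
\Delta K=-\frac{2h}{DY}\,(\Delta R+\xi),
\end{equation}
where $\Delta R$ is the fluctuation of the net emission rate, and $\xi$ collects the effect of all the thermalization jumps. The spectral density of $\xi$ is $\nu J$, with
\begin{equation}\label{nu}
\nu=\frac{j_c}{j}\re Y+g\re C_++\frac{u(X)\,\Pi-\alpha}{2},\qquad
\Pi\equiv\left|\frac{W(\frac14-j,X)}{W(\frac14-j+\sigma,X)}\right|^2 .
\end{equation}
Statistical gain fluctuations thus act like a pump noise equal to $\nu$ times the shot noise. The first term of $\nu$ has the Nyquist form. The other terms are present because the band is out of equilibrium.

The photo-detection spectrum, which is the main result of this paper, reads
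\begin{equation}\label{main}
\boxed{\;\frac{S_{\Delta Q}(\Omega)}{Q}=1+\frac{F-1}{|H|^2},\qquad
F\equiv\nu+\beta\,\frac{|Y|^2}{j^2},\qquad
H\equiv1+\frac{i\Omega}{\alpha}+\frac{i\Omega Y}{2j}\;}
\end{equation}
where $\beta\equiv\alpha(1+\alpha)^2/8$.

Let $p\to\infty$ at fixed $\Omega$ and $J^\star$. Then $\nu\to0$ and $Y/j\to i\Omega C^0/J^\star$. Here $C^0=\varphi/j_c$, and $\varphi$ is the difference $n(-X)-n(X)$ at $j=0$, which is close to unity for wide bands. With $\varphi=1$, Eq.~(\ref{main}) coincides with the final formula of the appendix of \cite{ca}. The cut-off frequency of this elementary theory is
\begin{equation}\label{ideal}
\Omega^0=\frac{J^\star}{C^0\sqrt\beta}.
\end{equation}
It grows in proportion to the optical power.

At finite $p$, the first two terms of the expansion of $1/Y$ in powers of $\sigma$ give the differential gain and the gain compression of conventional rate equations. Both are now calculated rather than postulated.

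\section{Analytical Results}
\label{results}

The following properties of (\ref{main}) hold for bands of finite width.

\begin{itemize}

\item \emph{Stability.} As a function of $s=i\Omega$, $H$ has no zero with $\re s\ge0$. The relaxation oscillation is damped for every $p$.

\item \emph{Single cut-off.} The function $F$ increases strictly with $\Omega$, from $0$ to $\infty$. The light is thus sub-Poissonian for $0\le\Omega<\Omega_s$ and super-Poissonian for $\Omega>\Omega_s$, where $\Omega_s$ is the unique root of $F=1$.

\item \emph{Narrowing.} Suppose that $\alpha\ge1/2$ and $X\ge2/\alpha$. Then, for every $j<j_{\max}$,
\begin{equation}\label{narrow}
\left(\frac{J^\star}{\Omega_s}\right)^2>
\left(\frac{J^\star}{\Omega^0}\right)^2+\frac{2j}{\mu^0-j},
\end{equation}
where $\mu^0$ is the smallest root of $\Lambda(\frac14-\mu)=\alpha/2$, and $j<\mu^0\le1/4$. The resulting upper bound on $\Omega_s/\Omega^0$ is less than unity and decreases as $J/p$ increases. For arbitrary $\alpha$ and $X$, one has $\Omega_s<\Omega^0$ whenever $J\le J_c\,\varphi/(2+\varphi)$, which is about $J_c/3$ for wide bands.

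\item \emph{Ceiling.} For every admissible pump rate, $\Omega_s<\omega_*D$. The constant $\omega_*$ depends only on $\alpha$ and $X$, and is the root of
\begin{equation}\label{ceiling}
\re Y_-(i\omega_*)=1+\frac{2}{(1+\alpha)X}.
\end{equation}

\end{itemize}

Consider next deep bands, that is, the limit $X\to\infty$ at fixed $\Omega>0$ and $J<J_c$. The spectrum becomes algebraic. With $\lambda\equiv(\frac14-j+\sigma)^{1/2}$,
\begin{equation}\label{deep}
\begin{gathered}
Y_+=\frac{\sigma}{\lambda-\alpha/2},\qquad
Y_-=\frac{\sigma}{(\frac14+\sigma)^{1/2}+\alpha/2},\\
\nu=\re\lambda+\frac{g\re Y_++j_c\re Y_-}{j}.
\end{gathered}
\end{equation}
There is again a single cut-off, and three more properties hold.

\begin{itemize}

\item \emph{Universal ceiling.} $\Omega_s<2D$, whatever the loss and the pump rate.

\item \emph{Noise plateau.} At low frequencies
\begin{equation}\label{plateau}
S_{\Delta Q}/Q\to\tfrac12\sqrt{1-4j}.
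\end{equation}
The reason is that a long descent through the band destroys the regularity of the pump. An exclusion process of density $n$ has a current noise equal to $|1-2n|$ times the shot noise \cite{ferrari}, and here $|1-2n|=\sqrt{1-4j}$. The gain averages over two independent bands, whence the factor $1/2$. The limit is not uniform in $\Omega$: for finite $X$ the spectrum still vanishes at $\Omega=0$.

\item \emph{Collapse at the critical current.} Let $\alpha_0\approx0.473$ be the real root of $P(\alpha)\equiv5\alpha^3-4\alpha^2+5\alpha-2$. If $\alpha<\alpha_0$, the cut-off has a non-zero limit as $J\to J_c$. If $\alpha>\alpha_0$, it vanishes according to
\begin{equation}\label{collapse}
\Omega_s\sim(1-\alpha)\sqrt{\frac{2-\alpha}{P(\alpha)}}\;
\frac{\epsilon}{k_BT}\,(J_c-J).
\end{equation}
For $\alpha=1/2$ the numerical factor is $\sqrt3$.

\end{itemize}

The runs of \cite{ca} have $\alpha=0.5$, $q=0.891$, $B=100$ and $J=5$~ns$^{-1}$. Thus $h\approx0.115$ and $X\approx5.8$, and (\ref{narrow}) applies. Table~\ref{table} compares the cut-off frequencies reported there with the roots of $F=1$, evaluated by hand. We used $D=p(1-q)h$, which equals $ph^2$ to leading order and keeps the drift term of (\ref{hop}) exact.

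\begin{table}[h]
\caption{Cut-off frequency $\Omega_s/2\pi$, in MHz}
\label{table}
\begin{center}
\begin{tabular}{lrrr}
\hline
$p$ (ns$^{-1}$) & 25\,000 & 1\,000 & 250\\
\hline\hline
$J/J_c$ & 0.01 & 0.24 & 0.98\\
Elementary theory & 46 & 46 & 46\\
Eq.~(\ref{main}) & 46 & 39 & 10\\
Simulation of \cite{ca} & 42 & 25 & 8\\
\hline
\end{tabular}
\end{center}
\end{table}

The table gives a reason for the large drop in the last run: that laser operates within about two percent of the critical current. For the same reason the calculated value is sensitive to terms of order $h$, and it becomes 13~MHz if $D=ph^2$ is used. The agreement is only semi-quantitative, and the theory accounts for only part of the shift in the middle run. The simulated cavity holds ten light quanta and $h^{1/2}\approx0.34$, so that higher-order terms may be large. We have not established that they explain the difference.

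\section{Conclusion}
\label{conclusion}

The intensity noise of a laser diode with evenly spaced levels has been obtained in closed form at finite thermalization rates, in the limit of small level spacing. Hole burning and heating enter through one admittance, and statistical gain fluctuations through one equivalent pump noise. The narrowing seen in the Monte Carlo runs follows from the formula as an inequality valid at every thermalization rate. The formula also yields a ceiling on the quiet domain and, for deep bands, a noise plateau and a critical current at which the domain may close.

Several points remain open. The inequality $\Omega_s<\Omega^0$ has been shown only under the conditions stated in Section \ref{results}, although the equation $F=1$ decides any other particular case. Corrections of higher order in $h$ would be needed for cavities holding few light quanta. Carrier-carrier scattering, important in real diodes, lies outside the model.

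\section{Appendix: Derivation of the Spectrum and of its Properties}

\subsection*{Response and noise of the bands}

Let $\chi\equiv n(1-n)$ and $\rho\equiv Z^{-2}$ in the steady state. We have $\rho'=u\rho$ and $\rho(0)=1$. By (\ref{steady}), $n'$ also obeys $(n')'=un'$ on each side of $x=0$. Hence
\begin{equation}\label{chi}
\chi=j+g\rho,\quad u'=-2g\rho\quad(x>0),\qquad\quad \chi=j_c\rho\quad(x<0).
\end{equation}
The linearized form of (\ref{band}) is
\begin{equation}\label{lin}
\Delta I=\frac Dh(\Delta n'-u\Delta n)+\zeta,\qquad
\frac{i\Omega}{h}\Delta n=\Delta I'-\Delta R\,\delta(x),
\end{equation}
with $\Delta I(\pm X)=0$. Let $f$ solve, on each side of $x=0$, the adjoint problem
\begin{equation}\label{adjoint}
f''+uf'=\sigma f,\qquad f(0)=1,\qquad f'(\pm X)=0 .
\end{equation}
To find $f$, set $w=\sinh[\lambda(X-|x|)]/\sinh(\lambda X)$, with $\lambda^2=\frac14-j+\sigma$ for $x>0$ and $\lambda^2=\frac14+\sigma$ for $x<0$. The function $V=Zw'-Z'w$ obeys $V'=\sigma Zw$. It follows that $V''+uV'=\sigma V$ and $V'(\pm X)=0$. Since $V(0^\pm)=\mp1/C_\pm$, we have $f=\mp C_\pm V$, and
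\begin{equation}\label{fvalues}
f'(0^+)=-Y_+,\qquad f'(0^-)=Y_-,\qquad |f(X)|^2=\Pi .
\end{equation}

Multiply the second equation of (\ref{lin}) by $f$ and integrate by parts twice. The terms containing $\int f\Delta n$ cancel because of (\ref{adjoint}), leaving
\begin{equation}
\frac{DY}{h}\,\Delta n(0)=-\Delta R-\int_{-X}^Xf'\zeta\,dx .
\end{equation}
Summing over the two bands gives (\ref{dK}), with $\xi=\frac12\int f'(\zeta_e+\zeta_h)\,dx$. By (\ref{sources}) and $J=jD/h$, the spectral density of $\xi$ is $\nu J$, where
\begin{equation}\label{nuint}
\nu=\frac1j\int_{-X}^X\chi\,|f'|^2dx .
\end{equation}

This integral can be expressed by boundary values. Equation (\ref{adjoint}) reads $(\rho f')'=\sigma\rho f$. Multiplying by $f^*$ and integrating over either half of the band, we find
\begin{equation}\label{id1}
\int_\pm\rho|f'|^2dx=\re Y_\pm,\qquad \int_\pm\rho|f|^2dx=\re C_\pm .
\end{equation}
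Now multiply (\ref{adjoint}) itself by $f^*$, integrate over $(0,X)$ and take the real part. Using (\ref{chi}) and (\ref{id1}),
\begin{equation}\label{id2}
\begin{split}
\int_0^X|f'|^2dx&=\re Y_++\frac12\int_0^Xu\,(|f|^2)'dx\\
&=\re Y_++\frac{u(X)\Pi-\alpha}{2}+g\re C_+ .
\end{split}
\end{equation}
Inserting (\ref{chi}), (\ref{id1}) and (\ref{id2}) in (\ref{nuint}) gives (\ref{nu}).

\subsection*{Photo-detection spectrum}

Let $s=i\Omega$ and $A\equiv\alpha Y/2j$. Since $m=J/\alpha$, Eq.~(\ref{dK}) becomes $Am\Delta K=-(\Delta R+\xi)$. Equations (\ref{field}) give
\[
\Delta R=\alpha\Delta m+m\Delta K+r,\qquad
s\Delta m=\Delta R-\Delta Q,\qquad \Delta Q=\alpha\Delta m+r_Q .
\]
Noting that $H=1+(1+A)s/\alpha$, we obtain by elimination
\begin{equation}
H\,\Delta Q=-\xi+Ar+(H-1-A)\,r_Q .
\end{equation}
Because $s$ is imaginary, $\re[H(1+A)^*]=1+\re A$, and therefore $|H-1-A|^2=|H|^2+|A|^2-1$. The three sources being uncorrelated,
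\[
|H|^2\,\frac{S_{\Delta Q}}{Q}=\nu+\frac{1+\alpha^2}{2\alpha}|A|^2+|H|^2+|A|^2-1 .
\]
This is (\ref{main}), since $(1+\alpha)^2|A|^2/2\alpha=\beta|Y|^2/j^2$.

\subsection*{Mode expansion, stability and single cut-off}

The function $C_+$ is the value at the origin of the Green function of the Sturm-Liouville problem
\begin{equation}\label{SL}
-\psi''+(\tfrac14-j)\psi=\mu\psi,\qquad
\psi'(0)=-\tfrac\alpha2\psi(0),\qquad\psi(X)=0 .
\end{equation}
The same holds for $C_-$, with $j$ replaced by $0$ and $\alpha$ by $-\alpha$. Thus
\begin{equation}\label{modes}
C_\pm=\sum_k\frac{a_k^\pm}{\mu_k^\pm+\sigma},\qquad
a_k^\pm=\frac{\psi_k(0)^2}{\int\psi_k^2\,dx}>0 .
\end{equation}
The $a_k^\pm$ and $\mu_k^-$ do not depend on $j$, and each $\mu_k^+$ equals its value at $j=0$ minus $j$. Comparison of the quadratic forms shows that $\mu_k^->1/4$, and that the smallest of all the eigenvalues is $\mu_1\equiv\mu_1^+=\mu^0-j$.

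Suppose that a function $\phi>0$ on $[0,X]$ satisfies the differential equation of (\ref{SL}) for some $\mu$, together with the condition at $x=0$. With $\psi_1>0$ the lowest mode, Green's identity gives $(\mu_1-\mu)\int\phi\psi_1=-\phi(X)\psi_1'(X)>0$. The choices $\phi=Z$ and $\phi=\exp(-\alpha x/2)$ then give
\begin{equation}\label{mu1}
\mu_1>0,\qquad \mu_1>g .
\end{equation}

For $\re s\ge0$, Eq.~(\ref{modes}) shows that $\re Y\ge0$. Hence $H/s=1/s+1/\alpha+Y/2j$ has a positive real part if $s\ne0$, while $H(0)=1$. This proves the stability statement.

Set $t\equiv\omega^2$, and number the eigenvalues of both families in increasing order. Any truncation of the sum $C$ is a rational function with one zero $-z_k$ between each two consecutive distinct poles. For such a truncation,
\[
|C|^2\,(1+t/\mu_1^2)=C(0)^2\prod_k\frac{1+t/z_k^2}{1+t/\mu_{k+1}^2},
\qquad z_k<\mu_{k+1},
\]
which is non-decreasing in $t$. Passing to the limit, we find that $|Y|^2=t|C|^2$ is strictly increasing, and that
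\begin{equation}\label{Cbound}
|C|^2\ge\frac{C(0)^2}{1+t/\mu_1^2}.
\end{equation}

It remains to show that $\nu$ increases. The levels below $x=0$ contribute $(j_c/j)\re Y_-$. Here $\re Y_-=\sum a_k^-t/[(\mu_k^-)^2+t]$ is increasing, and it is unbounded since $Y_-\sim\sqrt\sigma$. Let $\nu_+$ be the rest of $\nu$. In the remainder of this paragraph and in the next, $a_k$ and $\mu_k$ refer to $C_+$. The function $W(\frac14-j+\sigma,X)$ is entire of order $1/2$ in $\sigma$, with simple zeros at $-\mu_k$. Hadamard's theorem gives $\Pi=\prod_k(1+t/\mu_k^2)^{-1}$. From (\ref{nu}) and (\ref{modes}),
\begin{equation}\label{dnu}
\frac{d\nu_+}{dt}=\sum_k\frac{a_k\mu_k(\mu_kj_c/j-g)}{(\mu_k^2+t)^2}
+\frac{u(X)}2\,\frac{d\Pi}{dt}.
\end{equation}
Every term of the sum is positive. This is obvious if $g<0$, and it follows from (\ref{mu1}) and $j_c/j\ge1$ otherwise. If $u(X)\le0$ the last term is non-negative, and there is nothing more to prove.

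If $u(X)>0$, multiply (\ref{dnu}) by $(\mu_1^2+t)^2$. Each term of the sum becomes non-decreasing in $t$. Write $\Pi=\mu_1^2\Pi_2/(\mu_1^2+t)$, where $\Pi_2$ is the product over $k\ge2$. It is convex, being a product of positive, decreasing, convex functions. Then
\[
\frac d{dt}\left[(\mu_1^2+t)^2\frac{d\Pi}{dt}\right]
=\mu_1^2(\mu_1^2+t)\frac{d^2\Pi_2}{dt^2}\ge0 .
\]
Thus $(\mu_1^2+t)^2d\nu_+/dt$ is non-decreasing. It is non-negative at $t=0$, because $\nu_+\ge0$ by (\ref{nuint}) and $\nu_+(0)=0$. Hence $d\nu_+/dt\ge0$ for all $t$, and $F$ increases strictly from $0$ to $\infty$.

At the cut-off $\nu<1$, so that $\re Y_-<j/j_c$. Together with (\ref{jmax}), this gives the ceiling (\ref{ceiling}).

\subsection*{Narrowing}

Let $\theta\equiv\Omega_s/J^\star$, so that $\omega=j\theta$ at the cut-off. The equation $F=1$ reads
\begin{equation}\label{cut}
\beta\theta^2|C|^2=1-\nu,\qquad 0<\nu<1 .
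\end{equation}
With (\ref{Cbound}), this gives $\theta^{-2}>\beta C(0)^2-j^2/\mu_1^2$. Every term of $C(0)$ in (\ref{modes}) is non-decreasing in $j$. Keeping only the lowest mode, with $a_1\equiv a_1^+$,
\[
C(0)^2-(C^0)^2\ge a_1^2\left[\frac1{\mu_1^2}-\frac1{(\mu^0)^2}\right]
=\left(\frac{a_1}{\mu^0}\right)^2\frac{j(2\mu^0-j)}{\mu_1^2}.
\]
If $\beta(a_1/\mu^0)^2\ge1$, it follows that
\[
\theta^{-2}-\beta(C^0)^2>\frac{j(2\mu^0-j)-j^2}{\mu_1^2}=\frac{2j}{\mu^0-j},
\]
which is (\ref{narrow}).

Let us verify this condition for $\alpha\ge1/2$ and $X\ge2/\alpha$. For $X>2/\alpha$ the lowest mode is $\sinh[y(1-x/X)]$, where $y>0$ solves $y\coth y=\alpha X/2$. The case $X=2/\alpha$ follows by continuity. With $\tau\equiv\tanh y$, direct integration gives
\[
\mu^0=\frac{1-\alpha^2\tau^2}{4},\qquad
\frac\alpha{a_1}=1-\frac{y\coth y-1}{\sinh^2y}\le\frac{2+\tau^2}{3}.
\]
The inequality uses $y\coth y-1=\tau^2/3+\tau^4/5+\dots\ge\tau^2/3$. For $\alpha\ge1/2$ we then have
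\[
\frac{\mu^0}{a_1}\le\frac{(2+\tau^2)(4-\tau^2)}{48\alpha}\le\frac38,
\qquad \beta\ge\frac9{64},
\]
as required.

Now let $\alpha$ and $X$ be arbitrary, and $j\le j_c\varphi/(2+\varphi)$, that is, $2j\le g\varphi$. Consider any eigenvalue $\mu$, and let $\bar\mu\ge\mu$ be its value at $j=0$. By (\ref{mu1}) taken at $j=0$, $\bar\mu>j_c$. Hence
\[
\frac1{\bar\mu}-\frac{\mu}{\mu^2+t}\le\frac{t}{\bar\mu(\mu^2+t)}
\le\frac1{j_c}\,\frac{t}{\mu^2+t}.
\]
Summing over the modes gives $C^0-\re C\le\re Y/j_c$. Since $\chi\ge g\rho$ on both sides, (\ref{nuint}) and (\ref{id1}) give $\nu\ge(g/j)\re Y$. With $C^0=\varphi/j_c$, we obtain $\re C\ge C^0(1-\nu/2)$. At the cut-off this implies $|C|^2>(C^0)^2(1-\nu)$. Equation (\ref{cut}) then gives $\beta\theta^2(C^0)^2<1$, that is, $\Omega_s<\Omega^0$.

\subsection*{Deep bands}

For $\omega>0$ and $j<j_c$ we have $\re\lambda>(\frac14-j)^{1/2}$. As $X\to\infty$, therefore, $\Pi\to0$ and $\Lambda(z)\to\sqrt z$. Since $\sigma=\lambda^2-\alpha^2/4-g$,
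\begin{equation}\label{Yplus}
Y_+=\lambda+\frac\alpha2-gC_+=\left(\lambda+\frac\alpha2\right)\frac{\sigma}{g+\sigma}.
\end{equation}
The first form turns (\ref{nu}) into (\ref{deep}). The function $F$ remains strictly increasing, because its parts are limits of non-decreasing functions and $\re Y_-$ is not constant on any interval.

As $\omega\to0$ we have $Y\to0$, $H\to1$ and $F\to(\frac14-j)^{1/2}<1$. This proves (\ref{plateau}) and the existence of a single cut-off. At the cut-off $\re\lambda\le\nu<1$, and $\im\lambda\le\re\lambda$. Thus $\omega=2\re\lambda\,\im\lambda<2$, which is the universal ceiling.

Finally let $g\to0$. At fixed $\omega>0$, $Y_+$ tends to $\lambda+\alpha/2$, and $F$ tends to an increasing function whose value at $\omega=0^+$ is
\[
\frac\alpha2+b,\qquad b\equiv\frac{\beta\alpha^2}{j_c^2}=\frac{2\alpha^3}{(1-\alpha)^2}.
\]
We have $\alpha/2+b-1=P(\alpha)/[2(1-\alpha)^2]$, and $P$ is increasing. If $\alpha<\alpha_0$, the limiting equation $F=1$ has a positive root, to which $\Omega_s/D$ converges. If $\alpha>\alpha_0$, set $\omega=gv$ with $v$ fixed. The second form of (\ref{Yplus}) gives $Y\to\alpha\,iv/(1+iv)$ and $\nu\to\alpha/2$, so that
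\[
F\to\frac\alpha2+\frac{b\,v^2}{1+v^2}.
\]
This limit crosses unity at $v^2=(2-\alpha)(1-\alpha)^2/P(\alpha)$. Since $F$ is monotonic, $\Omega_s/(Dg)$ converges to that value of $v$. With $Dg=h(J_c-J)$, this is (\ref{collapse}).

\end{document}
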